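\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\LL}{\mathcal L}

\title[A monotonicity formula for systems with mass dissipation]
{A monotonicity formula and a short proof of uniform bounds for
quadratic reaction--diffusion systems with mass dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fellner, Morgan and Tang proved that quasi-positive reaction--diffusion
systems with mass dissipation and slightly superquadratic growth have global
classical solutions, bounded uniformly in time, on smooth bounded domains of
any dimension. We give a short proof. One differentiation shows that an
explicit heat average of the total density is monotone in its scale. One
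application of Duhamel's formula then gives global existence and the uniform
bound together. The only auxiliary estimate is a classical inequality for the
linear heat equation, which we prove by the maximum principle. The admissible
growth exponent is explicit and does not depend on the domain.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge1$, be a bounded domain with smooth boundary
and outer unit normal $\nu$. Given $d_i>0$ and
$0\le u_{i0}\in L^\infty(\Omega)$, $i=1,\dots,m$, consider
\begin{equation}\label{sys}
\partial_tu_i-d_i\Delta u_i=f_i(u)\ \text{ in }\Omega,\qquad
\partial_\nu u_i=0\ \text{ on }\partial\Omega,\qquad u_i(0)=u_{i0}.
\end{equation}
The functions $f_i:\R^m\to\R$ are locally Lipschitz. We assume that there are
$K>0$ and $p\ge1$ such that, for all $u\in[0,\infty)^m$ and all $i$,
\begin{align}
&f_i(u)\ge0\quad\text{if }u_i=0, \tag{A1}\label{A1}\\
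&f_1(u)+\dots+f_m(u)\le0, \tag{A2}\label{A2}\\
&f_i(u)\le K(1+u_1+\dots+u_m)^p. \tag{A3}\label{A3}
\end{align}

\begin{theorem}\label{main}
Choose $a,b,c$ with $0<a\le d_i\le b<c$ for all $i$, and put
\[
\delta=\frac{c-b}{c-a}\Bigl(\frac ac\Bigr)^{n}\in(0,1).
\]
Assume \eqref{A1}--\eqref{A3} with $(p-1)(1-\delta)<1$. Then \eqref{sys} has
a unique global classical solution. It is nonnegative, and
\[
\sup_{t>0}\ \max_i\|u_i(t)\|_{L^\infty(\Omega)}<\infty .
\]
In particular, for arbitrary $d_i>0$ this holds when
\begin{equation}\label{eps}
p=2+\varepsilon,\qquad
0\le\varepsilon\le\frac12\Bigl(\frac{\min_i d_i}{2\max_i d_i}\Bigr)^{n}.
\end{equation}
\end{theorem}

For the last assertion take $a=\min d_i$, $b=\max d_i$ and $c=2b$. Then
$\varepsilon\le\delta$, so $(p-1)(1-\delta)\le1-\delta^2<1$.

Theorem~\ref{main} contains the main theorem of Fellner, Morgan and Tang
\cite[Theorem~1.1]{FMT21}. That theorem has the same conclusion under
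\eqref{A1}, \eqref{A2} and $|f_i(u)|\le K(1+|u|^{2+\varepsilon})$ with
$\varepsilon>0$ sufficiently small. This growth condition implies \eqref{A3}
with $p=2+\varepsilon$.

\subsection*{Previous results and proofs}
Global existence for quadratic systems in all dimensions goes back to Kanel
\cite{Kan}, on $\R^n$ with conservation of mass. Under an additional entropy
condition it was proved by Caputo, Goudon and Vasseur \cite{CGV} on $\R^n$,
and by Souplet \cite{Sou} with mass dissipation and also on bounded domains.
Fellner, Morgan and Tang \cite{FMT20} removed the entropy condition. The
uniform bound is due to Pierre, Suzuki and Yamada \cite{PSY} for quadratic
systems with $n\le2$, and to \cite{FMT21} in general.

The proof in \cite{FMT21} starts from the existence theorem of \cite{FMT20}.
It then uses an $L^2$ duality estimate, an elliptic $L^p$ bootstrap, a
H\"older estimate up to the boundary for a nondivergence equation with a
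rough coefficient, and two interpolation estimates for derivatives.

The simplest later proofs that we know are those of Bouton, Desvillettes and
Dietert. In \cite{BDD25} they prove the H\"older estimate directly, with an
explicit exponent, by decay of oscillations. Combining it with a one-sided
interpolation inequality, they obtain global existence for $n\le4$. In
\cite{BDD26} they give a very short existence proof for the four-species
system of reversible chemistry. That proof uses the entropy, requires
$n\le3$, and gives bounds that depend on the time interval.

\subsection*{What is new}
The contribution of this paper is the proof, and in particular the following
monotonicity formula. Let $P_s$ be the Neumann heat semigroup and let
$z=u_1+\dots+u_m$. Then, at every point $(t,x)$,
\[
r\longmapsto r^{-\delta}\int_{ar}^{cr}P_s[z(t-r)](x)\,ds
\qquad\text{is nondecreasing for small }r>0.
\]
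This formula replaces all the ingredients of \cite{FMT21} listed above. No
equation with rough coefficients appears, no derivative of $u$ is estimated,
and there is no iteration. All dimensions are treated at once, and global
existence is proved along with the bound. The argument also yields the
explicit range \eqref{eps} and needs only an upper bound on the $f_i$.

The theorem is proved in Section~\ref{s:proof}. The one auxiliary inequality
is stated in Section~\ref{s:tools} and proved in Section~\ref{s:LY}.

\section{Background}\label{s:tools}

We take two textbook facts for granted.

\smallskip
\noindent\emph{Local existence} \cite{Ama,Rot,Pie}. Under \eqref{A1}, problem
\eqref{sys} has a unique classical solution on a maximal interval $[0,T_*)$,
and this solution is nonnegative. Classical means that
$u\in C^{1,2}((0,T_*)\times\Ob)$, that $u\in C([0,T_*);L^\gamma(\Omega))$ for
all $1\le\gamma<\infty$, and that $u$ is bounded on $(0,T]\times\Omega$ for
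each $T<T_*$. The solution satisfies Duhamel's formula. If it is bounded on
$(0,T_*)\times\Omega$, then $T_*=\infty$.

\smallskip
\noindent\emph{The Neumann heat kernel.} We have
$P_sg(x)=\int_\Omega\Gamma_s(x,y)g(y)\,dy$ and $P_s1=1$. The kernel $\Gamma$
is nonnegative, symmetric in $x,y$, smooth on
$(0,\infty)\times\Ob\times\Ob$, and solves the heat equation with the Neumann
condition. Hence, by Green's formula,
\begin{equation}\label{green}
P_s\Delta g=\partial_sP_sg\qquad
\text{if }g\in C^2(\Ob)\text{ and }\partial_\nu g=0 .
\end{equation}

We also use the following weak form of the Li--Yau inequality
\cite{LY,Wang}.

\begin{lemma}\label{LY}
There is $s_0=s_0(\Omega)>0$ such that, for every bounded $g\ge0$ and every
$x\in\Ob$, the function $s\mapsto s^nP_sg(x)$ is nondecreasing on $(0,s_0]$.
\end{lemma}

On $\R^n$ this is immediate, even with $s^{n/2}$ in place of $s^n$, because
$e^{-|x-y|^2/4s}$ is nondecreasing in $s$. Section~\ref{s:LY} is needed only
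because of the boundary.

\section{Proof of Theorem \ref{main}}\label{s:proof}

Put $r_0=\min\{1,s_0/c\}$ and $H=(c/a)^n$. By Lemma~\ref{LY}, for bounded
$g\ge0$,
\begin{equation}\label{compare}
P_sg\le H\,P_{s'}g\qquad
\text{whenever }0<r\le r_0\text{ and }ar\le s\le s'\le cr .
\end{equation}
By \eqref{A2}, the total density $z=\sum_iu_i$ satisfies
\begin{equation}\label{mass}
\partial_tz\le\sum_id_i\Delta u_i .
\end{equation}
Integrating over $\Omega$ gives $\|z(t)\|_1\le\|z(0)\|_1$. In this section
$C$ denotes constants that depend only on $\Omega,m,a,b,c$ and
$\|z(0)\|_\infty$.

\subsection*{Step 1: the monotonicity formula}
Fix $t\in(0,T_*)$ and $x\in\Omega$. Put $R=\min\{t,r_0\}$ and
\[
E(r)=\int_{ar}^{cr}P_s[z(t-r)](x)\,ds,\qquad 0<r\le R .
\]
This function is $C^1$ on $(0,R)$. It is continuous on $(0,R]$, also when
$R=t$, because $z\in C([0,T_*);L^1(\Omega))$.

In the rest of this step, $z$ and $u_i$ are taken at time $t-r$, and all heat
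averages are evaluated at $x$. By \eqref{mass} and \eqref{green},
\begin{equation}\label{derivative}
\begin{aligned}
E'(r)&=cP_{cr}z-aP_{ar}z-\int_{ar}^{cr}P_s\partial_tz\,ds\\
&\ge cP_{cr}z-aP_{ar}z-\sum_id_i\bigl(P_{cr}u_i-P_{ar}u_i\bigr)\\
&=\sum_i(c-d_i)P_{cr}u_i+\sum_i(d_i-a)P_{ar}u_i
\ \ge\ (c-b)P_{cr}z .
\end{aligned}
\end{equation}
On the other hand, \eqref{compare} with $s'=cr$ gives
$E(r)\le(c-a)rH\,P_{cr}z$. Since $\delta=(c-b)/((c-a)H)$, we obtain
$rE'(r)\ge\delta E(r)$. Thus
\begin{equation}\label{mono}
r^{-\delta}E(r)\quad\text{is nondecreasing on }(0,R].
\end{equation}

\subsection*{Step 2: a bound for heat averages}
At the largest scale we have $R^{-\delta}E(R)\le C$. Indeed, if $R=t$, then
$E(R)\le cR\|z(0)\|_\infty$ and $R^{1-\delta}\le1$. If $R=r_0$, then
$E(R)\le C\|z(t-r_0)\|_1\le C$, because $\Gamma$ is bounded on
$[ar_0,cr_0]\times\Ob\times\Ob$.

By \eqref{mono}, it follows that $E(r)\le Cr^\delta$ for $0<r\le R$. By
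\eqref{compare}, $P_{d_ir}u_i\le HP_sz$ for every $s\in[br,cr]$. Averaging
over these $s$ gives
\begin{equation}\label{average}
P_{d_ir}[u_i(t-r)](x)\le\frac{H\,E(r)}{(c-b)r}\le Cr^{\delta-1},
\qquad 0<r\le\min\{t,r_0\},
\end{equation}
with $C$ independent of $t$ and $x$.

\subsection*{Step 3: Duhamel's formula}
Fix $T\in(0,T_*)$ and put $U=1+\sup_{(0,T]\times\Omega}z$, which is finite.
By \eqref{A3}, $f_i(u)\le KU^p$ up to time $T$. Let $0<t\le T$ and
$0<r\le r_0$. If $r\le t$, then by \eqref{average},
\[
u_i(t)=P_{d_ir}[u_i(t-r)]+\int_0^rP_{d_is}[f_i(u(t-s))]\,ds
\le Cr^{\delta-1}+KrU^p .
\]
If $r>t$, Duhamel's formula from time $0$ gives
$u_i(t)\le\|z(0)\|_\infty+KrU^p$. Since $r^{\delta-1}\ge1$, summing over $i$
and taking the supremum yields
\begin{equation}\label{closing}
U\le Cr^{\delta-1}+mKrU^p\qquad\text{for all }r\in(0,r_0].
\end{equation}
Choose $r=\kappa U^{1-p}$ with $\kappa=\min\{r_0,1/(2mK)\}$. This is allowed
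because $U\ge1$ and $p\ge1$. The last term of \eqref{closing} is then at most
$U/2$, so
\[
U\le2C\kappa^{\delta-1}\,U^{(p-1)(1-\delta)} .
\]
Since $(p-1)(1-\delta)<1$, this bounds $U$ independently of $T$. Hence
$T_*=\infty$, and $u$ is bounded on $(0,\infty)\times\Omega$. \qed

\section{Proof of Lemma \ref{LY}}\label{s:LY}

The argument is the classical one of Li and Yau \cite{LY}. Following Chen
\cite{Chen} and Wang \cite{Wang}, we insert a weight to handle a nonconvex
boundary. In this section constants depend only on $\Omega$.

For $\eta>0$ let $v(s,\cdot)=P_{s+\eta}g+\eta$. This function is smooth and
positive on $[0,\infty)\times\Ob$. Put $\ell=\log v$. It suffices to prove
$-s\ell_s\le n$ on $(0,s_0]\times\Ob$ with $s_0=s_0(\Omega)$. Then $s^nv$ is
nondecreasing, and we let $\eta\to0$.

Put $q=|\nabla\ell|^2$ and $\LL=\partial_s-\Delta-2\nabla\ell\cdot\nabla$.
The heat equation reads $\ell_s=\Delta\ell+q$. Differentiating it gives
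\[
\LL\ell_s=0,\qquad \LL q=-2|D^2\ell|^2 ,
\]
where $|D^2\ell|$ is the Hilbert--Schmidt norm.

\smallskip
\noindent\emph{The boundary.} Fix $\rho\in C^\infty(\Ob)$ with $\rho=0$ and
$\nabla\rho=\nu$ on $\partial\Omega$, and let $k=\max|D^2\rho|$. On
$\partial\Omega$ we have $\nabla\ell\cdot\nabla\rho=0$. Differentiating this
identity along the tangent vector $\nabla\ell$ gives
\[
\partial_\nu q=2D^2\ell(\nabla\ell,\nu)
=-2D^2\rho(\nabla\ell,\nabla\ell)\le2kq .
\]
Define
\[
\psi=\tfrac34-\tfrac18\sin(16k\rho),\qquad F=\psi q-\ell_s .
\]
Then $\frac58\le\psi\le\frac78$. On $\partial\Omega$ we have
$\partial_\nu\psi=-2k$ and $\partial_\nu\ell_s=0$, so
\begin{equation}\label{Fbdry}
\partial_\nu F\le-2kq+2k\psi q\le0 .
\end{equation}

\smallskip
\noindent\emph{The differential inequality.} By the product rule and Young's
inequality,
\begin{align*}
\LL F&=-2\psi|D^2\ell|^2-4D^2\ell(\nabla\ell,\nabla\psi)
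-q\Delta\psi-2q\,\nabla\ell\cdot\nabla\psi\\
&\le-\tfrac98|D^2\ell|^2+C(q+q^{3/2}).
\end{align*}
Also $-\Delta\ell=F+(1-\psi)q\ge F+q/8$. So wherever $F\ge0$ we have
\[
n|D^2\ell|^2\ge(\Delta\ell)^2\ge F^2+q^2/64 .
\]
The term in $q^2$ absorbs $C(q+q^{3/2})$ up to a constant. Hence there is
$C_0>0$ such that
\begin{equation}\label{Fint}
\LL F\le-\frac9{8n}F^2+C_0\qquad\text{wherever }F\ge0 .
\end{equation}

\smallskip
\noindent\emph{The maximum principle.} Define $s_0>0$ by $C_0s_0^2=n/8$. Let
$G$ be the maximum of $sF$ on $[0,s_0]\times\Ob$, attained at $(s,x)$.
Suppose that $G>n$. Then $s>0$, and at $(s,x)$ we have
\[
F>0,\qquad \partial_s(sF)\ge0,\qquad \nabla F=0,\qquad \Delta F\le0 .
\]
The last two relations hold also if $x\in\partial\Omega$. In that case the
tangential derivatives vanish and $\partial_\nu F\ge0$ by maximality, so
$\nabla F=0$ by \eqref{Fbdry}. Taylor's formula then gives $D^2F(e,e)\le0$
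whenever $e\cdot\nu<0$, and hence for all $e$ by evenness and continuity.

Therefore, by \eqref{Fint} and $G>n$,
\[
0\le s\,\LL(sF)=G+s^2\LL F\le G-\frac9{8n}G^2+\frac n8<\frac{n-G}8<0 ,
\]
a contradiction. Thus $-s\ell_s\le sF\le n$ on $(0,s_0]\times\Ob$. \qed

\section{Remarks}

\subsection*{Nearly equal diffusion coefficients}
Theorem~\ref{main} applies to any growth exponent $p\ge2$ provided that
\[
\frac{\max_i d_i}{\min_i d_i}\le1+\theta^2,\qquad\text{where }
\theta=\frac1{(n+1)(p-1)} .
\]
Indeed, take $a=\min d_i$, $b=(1+\theta^2)a$ and $c=(1+\theta)a$. Then
\[
\delta=(1-\theta)(1+\theta)^{-n}\ge(1-\theta)^{n+1}>1-(n+1)\theta,
\]
so $(p-1)(1-\delta)<1$. Results of this type were obtained by $L^p$ duality
in \cite{CDF,CMT}.

\subsection*{Mass control}
The existence theorem of \cite{FMT20} allows the weaker condition
$\sum_if_i(u)\le\Lambda(1+\sum_iu_i)$, $\Lambda\ge0$, in place of \eqref{A2}.
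The proof above covers this case too. Add the component $u_{m+1}\equiv1$,
with $d_{m+1}=a$ and $f_{m+1}=0$, and include it in $z$. The right side of
\eqref{mass} gains the term $\Lambda z$, and that of \eqref{derivative} gains
$-\Lambda E$. So $e^{\Lambda r}r^{-\delta}E(r)$ is nondecreasing. Steps 2
and~3 then bound $U$ by a constant that depends on $T$ only through
$\sup_{t\le T}\|z(t)\|_1$, which is at most $e^{\Lambda T}\|z(0)\|_1$. The
solution is therefore global, and it is uniformly bounded whenever its total
mass is.

\subsection*{Related ideas}
Step~1 amounts to the statement that the single function
\[
\phi(r,y)=r^{-\delta}\int_{ar}^{cr}\Gamma_s(x,y)\,ds
\]
satisfies $\partial_r\phi\ge d\Delta\phi$ for every $d\in[a,b]$. Testing the
total density against a solution of a dual problem is the idea of the duality
method, surveyed in \cite{Pie}. Here an explicit supersolution takes the
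place of that solution, so no regularity theory for the dual problem is
needed. The extremal equation
$\partial_r\phi=\max\{a\Delta\phi,b\Delta\phi\}$ is Barenblatt's equation of
elasto-plastic filtration. Its self-similar solutions with anomalous exponent
\cite{KPV} suggested the factor $r^{-\delta}$.

Monotone quantities built from a backward heat kernel are familiar from
geometric flows \cite{Str}. That a small gain over scaling in a weak norm of
$z$ suffices for quadratic systems is a key idea of \cite{CGV}. Closing the
argument with a sublinear inequality for the supremum follows
\cite{Kan,FMT20,FMT21}. An auxiliary diffusivity larger than the physical
ones is also used, for a different estimate on two-component systems, in
\cite{DA}.

\end{document}
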